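\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,mdframed,hyperref}
\numberwithin{equation}{section}

\begin{document}

\begin{center}
{\Large\bf From Amplitudes to Tree-Level Cosmological Correlators and Back}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{0.8cm}

\noindent Cosmological correlators can often be found by imposing symmetries, locality and unitarity directly at the end of inflation. We ask whether these conditions allow anything other than local field theory, and we answer the question at tree level for a massless scalar in de Sitter space, without assuming invariance under boosts. First, we extend the contact reconstruction formula of Bonifacio, Pajer and Wang to an \textit{exchange reconstruction formula}. This is a finite algebraic recursion that turns a flat-space tree-level S-matrix into wavefunction coefficients, at \textit{every multiplicity} and to \textit{all orders in derivatives}. Only potential terms, which generate logarithms, are left out. Second, we prove the converse: every rational solution of the boostless bootstrap comes from exactly one S-matrix and one field redefinition, and is therefore the wavefunction of a local Hamiltonian. As applications, we write all the corresponding trispectra in closed form and count the solutions at every multiplicity, including Gram identities and parity-odd terms.

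\tableofcontents

\section{Introduction}

At distances much shorter than the Hubble radius, an expanding universe looks flat. Cosmological observables keep a precise record of this fact. When a wavefunction coefficient is continued to vanishing total energy it develops a pole, and the leading coefficient of that pole is a flat-space amplitude \cite{MP,Raju,COT}. The subleading poles, and all the behaviour at physical energies, are lost in this limit. One might therefore expect de Sitter space to admit many more consistent wavefunctions than there are S-matrices.

The boostless bootstrap \cite{BBBB,MLT} makes this a sharp problem. It replaces time evolution by a short list of necessary conditions on the late-time wavefunction. Two questions follow: \textit{does every S-matrix give a solution of these conditions, and does every solution come from an S-matrix?} The second is the cosmological version of the question that Heemskerk, Penedones, Polchinski and Sully asked about crossing symmetry and locality in anti-de Sitter space \cite{HPPS}.

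Bonifacio, Pajer and Wang answered the first question for contact interactions \cite{BPW}. Their contact reconstruction formula turns a polynomial amplitude into a wavefunction coefficient, and they left exchange amplitudes as an open problem. They also argued that contact solutions outnumber contact amplitudes by exactly one. This had been proved at three points in Ref.~\cite{MLT}, and they checked it at four points up to five derivatives. In this paper we answer both questions for the whole tower of rational tree-level wavefunction coefficients of a massless scalar. The result is an explicit bijection,
\begin{equation}\label{bijection}
\{\text{solutions of the bootstrap}\}\ \longleftrightarrow\ \{\text{S-matrices with no potential}\}\times\{\phi\to f(\phi)\}\,.
\end{equation}

Much has been learned about exchange diagrams, and our results relate to that work in three ways. First, there are good methods for evaluating a given diagram. The closest to ours is the differential representation of Hillman and Pajer \cite{HP}, which computes any tree diagram of massless fields with infrared-finite Lagrangian vertices. Conditions for such diagrams to be rational were found in Ref.~\cite{Goodhew}, and dressing rules lift flat-space Feynman diagrams to correlators \cite{dress,disc}. Our recursion instead takes on-shell amplitudes as its input and produces the sum over all diagrams. Second, exchange contributions can be rebuilt from their cuts, using partial-energy shifts \cite{MLT} or dispersion relations \cite{Meltzer,disc,Das}. In particular, four-point exchange in the effective field theory (EFT) of inflation was treated in Refs.~\cite{MLT,Meltzer}. We prove that such a reconstruction is never obstructed at higher points, and we determine its ambiguity exactly. Third, there are uniqueness results for particular theories. These cover conformally coupled toy models \cite{Benincasa,LiRodina}, and gluons and gravitons with minimal power counting and conformal symmetry \cite{YMGR}. Here there is no boost symmetry and no bound on the number of derivatives, so the solutions form an infinite-dimensional space. To our knowledge this space has not been classified before, and its classification is our main result.

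For phenomenology, Eq.~\eqref{bijection} means that the shapes obtained from the bootstrap need no separate check that some bulk model produces them. We work throughout with one field, exact scale invariance and manifestly local interactions, and we do not impose the soft theorems that follow from non-linearly realised boosts.

We state the bootstrap problem in Section~\ref{sec:rules}. In Section~\ref{sec:formula} we present the exchange reconstruction formula and show that it solves this problem. Section~\ref{sec:complete} proves that there are no other solutions. In Section~\ref{sec:tri} we derive the trispectra and count the solutions, and Section~\ref{sec:conc} contains our conclusions. Two algebraic facts are proved in Appendix~\ref{app}.

\paragraph{Notation and conventions:} We set the Hubble rate $H$ and the speed of sound to one. The energies are $k_a=|\vec k_a|$, their elementary symmetric polynomials are $e_j$, and $k_T=e_1$. For a set $I$ of external legs we define
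\begin{equation}
\vec k_I\equiv\sum_{a\in I}\vec k_a\,,\qquad k_I\equiv\sum_{a\in I}k_a\,,\qquad s_I\equiv|\vec k_I|\,,
\end{equation}
so that $s_{\{a\}}=k_a$. A tree $\Gamma$ always has labelled external legs and vertices of valence at least three. Its vertices are called $u,v$ and its internal lines $e$. We call a function \textit{invariant} if it is unchanged by rotations and by permutations of the legs.

\section{The bootstrap problem}\label{sec:rules}

In this section we recall the conditions imposed in the boostless bootstrap and write them in a form that applies at any multiplicity.

\subsection{The wavefunction and its kinematics}

We parameterise the late-time wavefunction as
\begin{equation}
\Psi[\phi]=\exp\bigg[-\sum_{n\geq2}\frac1{n!}\int\prod_{a=1}^n\frac{d^3k_a}{(2\pi)^3}\,\phi(\vec k_a)\;(2\pi)^3\delta\Big(\sum_a\vec k_a\Big)\,\psi_n\bigg]\,,\qquad \psi_2=k^3\,,
\end{equation}
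and continue each $\psi_n$ to complex momenta that sum to zero.

A \textit{channel} is a splitting of the legs into two non-empty sets $I$ and $I^c$. It carries the energy $s_I=s_{I^c}$, and it is \textit{internal} if both sets have at least two legs. The polynomials $\vec k_I^{\,2}$ of different channels are irreducible and not proportional. Products of distinct $s_I$ are therefore linearly independent over the rational functions of the momenta, and we can flip the sign of one energy while keeping everything else fixed. This defines the discontinuity
\begin{equation}
D_I F\equiv F-F\big|_{s_I\to-s_I}\,.
\end{equation}

To each partition $P$ of the legs into at least three blocks we associate a \textit{partial energy} $E_P$ and its norm $N_P$,
\begin{equation}
E_P\equiv\sum_{I\in P}s_I\,,\qquad N_P\equiv\prod_{\rm signs}\Big(\sum_{I\in P}\pm s_I\Big)\,.
\end{equation}
The $E_P$ are the energies entering connected subgraphs of trees. The finest partition, into single legs, gives $k_T$. Each $N_P$ is a non-zero polynomial in the momenta, and in Appendix~\ref{app} we prove the following.

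\medskip
\noindent\textbf{Fact A.} \textit{$N_P$ has no common factor with $N_{P'}$ for $P'\neq P$, nor with any $\vec k_I^{\,2}$.}

\subsection{Bootstrap rules}

By a \textit{solution of the bootstrap} we mean a sequence $\psi_3,\psi_4,\dots$ that obeys four rules.
\begin{itemize}
\item \textbf{Rule 1: tree-level singularities} \cite{ABP,BBBB}. Each $\psi_n$ is a polynomial in the $\vec k_a$ and the $s_I$, divided by a product of powers of partial energies.
\item \textbf{Rule 2: symmetries.} Each $\psi_n$ is invariant and homogeneous of degree three.
\item \textbf{Rule 3: the manifestly local test (MLT)} \cite{MLT}. At fixed spatial momenta and fixed values of the other energies,
\begin{equation}\label{mlt}
\partial_{k_a}\psi_n\big|_{k_a=0}=0\,,\qquad a=1,\dots,n\,.
\end{equation}
\item \textbf{Rule 4: the cutting rule} \cite{COT,cut}. In every internal channel,
\begin{equation}\label{cutting}
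D_I\psi_n=\frac{D_I\psi_L\;D_I\psi_R}{2s_I^3}\,.
\end{equation}
Here $\psi_L$ is $\psi_{|I|+1}$, evaluated on the legs in $I$ and one more leg with momentum $-\vec k_I$ and energy $s_I$. The factor $\psi_R$ is defined in the same way from $I^c$.
\end{itemize}
Equation~\eqref{mlt} is imposed at generic points of the complex locus $k_a=\vec k_a^{\,2}=0$, for all signs of the other energies. No denominator vanishes there, by Fact~A. The condition does not depend on how $\psi_n$ is written, because the on-shell relations are even in $k_a$. Unitarity also requires the numerical coefficients in $\psi_n$ to be real \cite{COT}, and we take them to be so.

We do not assume that $\psi_n$ is a sum of diagrams, that its poles are compatible with a common tree, or that their orders are bounded. Nor do we assume an amplitude limit. It will follow from the four rules.

\subsection{Field redefinitions}\label{sec:redef}

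Let $f(\phi)=\sum_{j\geq1}f_j\phi^j/j!$ be a formal series with $f_1=1$. The wavefunction $\Psi[f(\phi)]$ has coefficients
\begin{equation}\label{redef}
(\psi\circ f)_n=\sum_{P,\ |P|\geq2}\psi_{|P|}\big(\{\vec k_I\}_{I\in P}\big)\prod_{I\in P}f_{|I|}\,.
\end{equation}
If $\psi$ is a solution, then so is $\psi\circ f$. Rules 1 and 2 are immediate. Rule 3 holds because a term depends on $k_a$ only if $\{a\}$ is a block of $P$.

For Rule 4, note that Eq.~\eqref{cutting} holds trivially when $I$ is a single leg, since $D\psi_2=2k^3$. The operator $D_I$ kills a term of Eq.~\eqref{redef} unless $P$ is the union of a partition of $I$ and a partition of $I^c$. We apply Eq.~\eqref{cutting} to each surviving term. The sums over the two partitions then give $D_I(\psi\circ f)_L$ and $D_I(\psi\circ f)_R$.

The coefficient $f_{n-1}$ first appears at $n$ points, where it contributes $f_{n-1}\sum_ak_a^3$.

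\section{The exchange reconstruction formula}\label{sec:formula}

In this section we build a solution of the bootstrap from a flat-space S-matrix. We first need a way to treat the energies as independent variables in spite of the on-shell and Gram relations.

\subsection{A normal form for boost-breaking kinematics}\label{sec:normal}

Consider the polynomials in $n\geq3$ spatial momenta that sum to zero. Let $\mathcal Y_n$ be a complement of the ideal generated by $\vec k_1^{\,2},\dots,\vec k_n^{\,2}$. We choose it to be graded and preserved by rotations, parity and permutations, for instance by taking an orthogonal complement. Let $Y_\alpha$ be a homogeneous basis of $\mathcal Y_n$. The second fact proved in Appendix~\ref{app} is the following.

\medskip
\noindent\textbf{Fact B.} \textit{On the support of $\sum_a\vec k_a=0$ and $k_a^2=\vec k_a^{\,2}$, every polynomial in the energies and momenta has a unique expansion}
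\begin{equation}\label{normal}
\sum_\alpha Y_\alpha(\vec k_1,\dots,\vec k_n)\,c_\alpha(k_1,\dots,k_n)\,,
\end{equation}
\textit{where the $c_\alpha$ are polynomials in $n$ independent variables.}
\medskip

A \textit{contact amplitude} is an invariant polynomial of this form, taken modulo $k_T$. The space $\mathcal Y_n$ has no invariants of degree one, two or three. At degree one there is no rotational scalar. At degree two, momentum conservation makes every invariant proportional to $\sum_a\vec k_a^{\,2}$, which lies in the ideal. At degree three the scalars are triple products, which vanish when symmetrised. In particular, there is no contact amplitude of degree one, and the only one of degree two is $e_2$.

We now fix, once and for all, a linear and degree-preserving choice of invariant representative for each contact amplitude. At degree two we take $e_2$. At higher degree any choice will do, such as the one given by replacing $k_a\to k_a-k_T/n$ in each $c_\alpha$. We use the same symbol for an amplitude and its representative.

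\subsection{Tree-level amplitudes}

Given contact amplitudes $C_3,C_4,\dots$, define on $k_T=0$
\begin{equation}\label{flat}
M_n=\sum_\Gamma\ \prod_{e=(u,v)}\frac1{2s_e}\left[\frac{\sigma_e^v}{s_e+k_I}+\frac{\sigma_e^u}{s_e-k_I}\right]\prod_vC_v\,.
\end{equation}
Here $C_v$ is evaluated on the incoming momenta and the energies of the lines meeting at $v$. The operator $\sigma_e^v$ flips the sign of $s_e$ at the vertex $v$ only, and $I$ is the set of external legs on the same side of $e$ as $u$.

These are the flat-space Feynman rules in Hamiltonian form, with phases chosen so that the amplitudes are real. Each line produces an expression that is even in $s_e$ and regular at $s_e=0$. The only singularities are therefore the usual factorisation poles,
\begin{equation}
M_n\to\frac{M_LM_R}{s_I^2-k_I^2}\,.
\end{equation}

Conversely, suppose that we are given the tree amplitudes $M_n$ of a manifestly local theory. We use the standard flat-space fact that factorisation fixes a tree amplitude up to a polynomial. It implies that
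\begin{equation}\label{subtract}
C_n=M_n-\big(\text{terms of Eq.~\eqref{flat} with at least one internal line}\big)
\end{equation}
is a contact amplitude. The subtracted terms involve only $C_3,\dots,C_{n-1}$, so tree-level S-matrices are in one-to-one correspondence with sequences $\{C_n\}$.

We say that the S-matrix has \textit{no potential} if no $C_n$ has a constant term, and we assume this from now on. Then $C_n=\sum_{q\geq2}C_n^{(q)}$, where $C_n^{(q)}$ has degree $q$. A tree whose vertices have degrees $q_v$ contributes to $M_n$ with degree $q=2+\sum_v(q_v-2)$.

\subsection{Wavefunctions from amplitudes}

Let $\pi_a$ be the operation of setting $k_a=0$ in the coefficients $c_\alpha$ of Eq.~\eqref{normal}. We introduce an auxiliary variable $z$ and define
\begin{equation}\label{vertex}
V_n(z)\equiv\sum_qz^{q-4}\prod_{a=1}^n(zk_a+\pi_a)\,C_n^{(q)}\,.
\end{equation}
This is a polynomial in $z$. For $q\geq4$ this is clear. For $q=3$, the coefficient of $1/z$ is an invariant of degree three in $\mathcal Y_n$, so it vanishes. For $q=2$, any $n-1$ of the $\pi_a$ annihilate $e_2$.

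The wavefunction $\psi[M]$ associated with the S-matrix is given by the following \textit{exchange reconstruction formula}:
\begin{mdframed}
\begin{align}
R_n(z)&=\sum_{P,\ |P|\geq3}V_P(z)\prod_{I\in P,\ |I|\geq2}\left(-\frac{w_I(z)}{2s_I^3}\right),\qquad
w_n(z)=\sum_{j\geq0}\frac{\partial_z^jR_n(z)}{k_T^{j+1}}\,,\label{rec}\\
\psi_n&=\sum_\Gamma\ \prod_vw_v(0)\prod_e\frac1{2s_e^3}\,.\label{glue}
\end{align}
\end{mdframed}
In this formula $V_P$ is $V_{|P|}$ with one leg of momentum $\vec k_I$ for each block. That leg has energy $k_a$ if $I=\{a\}$ and energy $-s_I$ otherwise. The factor $w_I$ is $w_{|I|+1}$ evaluated on the same legs as $\psi_L$ in Rule 4, so its total energy is $k_I+s_I$. In Eq.~\eqref{glue}, each $w_v$ is evaluated on the lines meeting at $v$, with no signs flipped.

Since $|I|+1<n$ and each $R_n$ is a polynomial in $z$, the recursion starts from $R_3=V_3$ and all sums are finite. If $C_n$ is the only non-zero input, then $\psi_n=\sum_j\partial_z^jV_n(0)/k_T^{j+1}$, which is the contact reconstruction formula of Ref.~\cite{BPW}.

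We will show that $\psi[M]$ obeys Rules 1--4, that it is the wavefunction of a local Hamiltonian, and that it has the amplitude limit
\begin{equation}\label{limit}
\psi_n^{(q)}=(p-1)!\,\frac{e_nM_n^{(q)}}{k_T^p}+O\big(k_T^{1-p}\big)\,,\qquad p=n+q-3\,.
\end{equation}
Here $\psi_n^{(q)}$ collects the terms with $2+\sum_v(q_v-2)=q$. It is the coefficient of $H^{q-4}$ when $H$ is restored. Our $M_n^{(q)}$ absorbs the factor $i^q$ that appears in this limit in Ref.~\cite{BPW}.

\paragraph{An integral representation.} We evaluate the $Y_\alpha$ on conserved momenta, but treat all external and internal energies as independent positive variables. Define $h_n(z)\equiv V_n(z)e^{-k_Tz}$. By Eq.~\eqref{vertex}, a factor $k_a^j$ in $C_n$ enters $h_n$ as
\begin{equation}\label{legs}
K_{k_a}(z)\equiv(1+k_az)e^{-k_az}\quad(j=0)\,,\qquad zk_a^{j+1}e^{-k_az}\quad(j\geq1)\,.
\end{equation}
Neither expression has a term linear in $k_a$, so $h_n$ passes the MLT for every $z$. For each tree, consider
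\begin{equation}\label{integral}
\psi_\Gamma=\int_0^\infty\prod_vdz_v\prod_{e=(u,v)}\frac{\theta(z_u-z_v)(1-\sigma_e^v)+\theta(z_v-z_u)(1-\sigma_e^u)}{2s_e^3}\ \prod_vh_v(z_v)\,.
\end{equation}
Up to polynomials, an internal line is bounded by $e^{-s_e|z_u-z_v|}$ and an external line by $e^{-k_az_v}$, so the integral converges.

We claim that $\psi_n=\sum_\Gamma\psi_\Gamma$. Split the factor for each line as
\begin{equation}\label{split}
\frac1{2s_e^3}-\frac{\theta(z_u-z_v)\sigma_e^v+\theta(z_v-z_u)\sigma_e^u}{2s_e^3}\,.
\end{equation}
Let $F_n(z)$ be the sum over $n$-point trees in which every line takes the second term, including its sign, and every $z_v$ is integrated from $z$ to infinity. Lines that take the first term disconnect the integral. Hence $\sum_\Gamma\psi_\Gamma$ has the form of Eq.~\eqref{glue}, with $F_v(0)$ in place of $w_v(0)$.

Now differentiate $F_n$ with respect to $z$. This places the vertex with the smallest $z_v$ at $z$. The lines leaving that vertex define a partition $P$, the internal ones have their energies flipped there, and each attached subtree sums to $F_I(z)$. Therefore
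\begin{equation}\label{ode}
-\partial_zF_n=\sum_Ph_P(z)\prod_{I\in P,\ |I|\geq2}\left(-\frac{F_I(z)}{2s_I^3}\right).
\end{equation}
Assume by induction that $F_I=w_Ie^{-(k_I+s_I)z}$. The right-hand side is then $R_ne^{-k_Tz}$, and the solution that decays at large $z$ is $F_n=w_ne^{-k_Tz}$. This proves the claim.

\paragraph{Rules 1 and 2.} Invariance is manifest. Each $\int dz\,h_v$ has degree three and each line has degree $-3$, so every tree has degree three.

The argument leading to Eq.~\eqref{ode} applies tree by tree. It shows that $\psi_\Gamma$ is rational, with only partial energies and powers of the $s_e$ in its denominator. The poles at $s_e=0$ are spurious. Indeed, $(1-\sigma_e^v)h_v/s_e^3$ is an entire function of $s_e$, because $h_v$ has no linear term. The subtrees on both sides of $e$ contain external legs, which damp the integral. It therefore converges uniformly for small complex $s_e$, with the other energies held positive, and is analytic at $s_e=0$.

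\paragraph{Rule 3.} For the same reason the integral is analytic near $k_a=0$. We can differentiate under the integral sign, and the MLT for $\psi_\Gamma$ follows from the MLT for $h_v$.

\paragraph{Rule 4.} Only trees with a line $e$ in the channel $I$ depend on $s_I$. For small $s_e$ we can take the discontinuity under the integral sign. The combination $(1-\sigma_e^v)h_v/s_e^3$ is even in $s_e$, so in the first term of Eq.~\eqref{integral} the discontinuity acts only on $h_u$. In the second term it acts only on $h_v$. The two step functions then add to one, and the line becomes
\begin{equation}
\frac{(1-\sigma_e^u)(1-\sigma_e^v)}{2s_e^3}\,.
\end{equation}
The integral now factorises. Summing over the trees on both sides gives Eq.~\eqref{cutting}, first for small $s_e$ and then as an identity between rational functions.

\paragraph{The amplitude limit.} In Eq.~\eqref{glue}, only the term $w_n(0)$ has a pole in $k_T$. The highest term of $V_n^{(q)}$ is $z^{n+q-4}e_nC_n^{(q)}$. Induction on Eq.~\eqref{rec} then shows that $R_n^{(q)}=z^{p-1}e_nU_n^{(q)}$ plus lower powers of $z$, where $U_n^{(q)}$ is the degree-$q$ part of
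\begin{equation}
U_n=\sum_PC_P\prod_{I\in P,\ |I|\geq2}\frac{U_I}{2s_I(k_I+s_I)}\,.
\end{equation}
This gives Eq.~\eqref{limit} with $U_n$ in place of $M_n$. By the argument used for Eq.~\eqref{ode},
\begin{equation}
\frac{U_n}{k_T}=\sum_\Gamma\int_0^\infty\prod_vdz_v\prod_e\frac{\theta(z_u-z_v)\sigma_e^v+\theta(z_v-z_u)\sigma_e^u}{2s_e}\prod_vC_v\,e^{-E_vz_v}\,,
\end{equation}
where $E_v$ is the sum of the energies at $v$. The integral over a common shift of all the $z_v$ produces the factor $1/k_T$. At $k_T=0$, and for $|k_I|<s_I$, the differences $z_u-z_v$ can be integrated one line at a time. Each gives the bracket in Eq.~\eqref{flat}, so $U_n=M_n$ on $k_T=0$.

\paragraph{Locality.} The second expression in Eq.~\eqref{legs} can be rewritten as
\begin{equation}
zk^{j+1}e^{-kz}=\begin{cases}-k^{j-1}\partial_zK_k\,,&j\text{ odd},\\[2pt] k^jK_k+k^{j-2}z^{-1}\partial_zK_k\,,&j\geq2\text{ even}.\end{cases}
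\end{equation}
With $z=-i\eta$, the function $K_k$ is the bulk-to-boundary propagator in conformal time $\eta$. It is multiplied only by even powers of $k$, which are spatial Laplacians. Thus $h_n$ is the vertex of a scale-invariant interaction Hamiltonian that is polynomial in the field, its conjugate momentum and their spatial derivatives. Its couplings are real, because $q$ has the same parity as the degree of $Y_\alpha$ plus the number of odd $j$'s.

After rotating the contour, each vertex in the Dyson series for $\log\Psi$ contributes $-\int dz\,h$. The contraction with Bunch--Davies and late-time Dirichlet conditions is
\begin{equation}
-\frac1{2s^3}K_s(z_>)\big[K_s(z_<)-K_{-s}(z_<)\big]\,,
\end{equation}
where $z_>$ and $z_<$ are the larger and smaller of its two arguments. In Hamiltonian perturbation theory, time derivatives act on the mode functions and not on the ordering. A tree has one more vertex than it has lines, so it contributes $-\psi_\Gamma$ to $\log\Psi$, as required.

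\subsection{Comments on the exchange reconstruction formula}

Several ingredients of the derivation have appeared before. Equation~\eqref{ode} is an interaction-picture form of the Hamilton--Jacobi equation, which was applied to the de Sitter wavefunction in Ref.~\cite{CDM}. It plays the part that old-fashioned perturbation theory plays for the flat-space wavefunction in Ref.~\cite{ABP}. The split of the propagator into a factorised and an ordered piece, as in Eq.~\eqref{split}, was exploited in Ref.~\cite{STZ}.

The result depends on the representatives chosen in Section~\ref{sec:normal}. This is the freedom to add curvature corrections to a flat-space theory, and the next section shows that a different choice only relabels the same set of solutions. As with the contact formula \cite{BPW}, a Lorentz-invariant input need not give a de Sitter invariant output.

\section{Completeness of the bootstrap}\label{sec:complete}

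In this section we prove that the exchange reconstruction formula gives all solutions.
\begin{mdframed}
Every solution of Rules 1--4 equals $\psi[M]\circ f$ for exactly one tree-level S-matrix $M$ with no potential and exactly one field redefinition $f$.
\end{mdframed}
We first show that a function without discontinuities has no partial-energy poles. We then classify the functions that have only total-energy poles, and finish by induction on the multiplicity.

\subsection{Functions without discontinuities}\label{sec:nocut}

Suppose that $\Delta$ obeys Rule 1 and that $D_I\Delta=0$ in every internal channel. We claim that $\Delta$ is a polynomial in the $k_a$ and $\vec k_a$ divided by a power of $k_T$.

Multiply $\Delta$ by a power of $k_T$ so that $k_T$ no longer appears in its denominator. Since $\Delta$ is even in every internal energy, it has an expansion
\begin{equation}
\Delta=\sum_{J\subseteq\{1,\dots,n\}}r_J(\vec k)\prod_{a\in J}k_a\,,
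\end{equation}
with $r_J$ rational in the momenta. Each $1/E_P$ is a polynomial divided by $N_P$. Any irreducible factor $g$ of the denominator of $r_J$ must therefore divide some $N_P$, where $P$ has a block $I$ with at least two legs.

Consider a generic point of $g=0$. By Fact~A, no energy vanishes there, so every square root is analytic nearby. Also by Fact~A, no partial energy other than $E_P$ vanishes there, for any choice of signs. Fix any signs for the external energies. The value of $\Delta$ does not depend on the sign of $s_I$, and the two signs give values of $E_P$ that differ by $2s_I\neq0$. We can therefore evaluate $\Delta$ using a sign for which $E_P\neq0$.

It follows that all $2^n$ branches of $\Delta$ are analytic at this point. Each $r_J$ is a linear combination of these branches divided by $\prod_{a\in J}k_a$, so it is analytic too. This contradicts the choice of $g$. Hence every $r_J$ is a polynomial, which proves the claim.

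\subsection{Contact solutions}\label{sec:contact}

Now let $\Delta=\mathcal N/k_T^p$, with $\mathcal N$ polynomial in the $k_a$ and $\vec k_a$, and suppose that $\Delta$ obeys Rules 2 and 3. We claim that
\begin{equation}\label{contact}
\Delta=\psi^{\rm c}[C]+b\sum_ak_a^3\,,\qquad\psi^{\rm c}[C]\equiv\sum_j\frac{\partial_z^jV_n(0)}{k_T^{j+1}}\,,
\end{equation}
for a unique number $b$ and a unique contact amplitude $C$ with no constant term. Here $V_n$ is built from $C$ by Eq.~\eqref{vertex}.

First we separate the components of $\mathcal N=\sum_\alpha Y_\alpha\,\mathcal N_\alpha$. A polynomial that vanishes on the locus $k_a=0$, for all signs of the other energies, is a multiple of $k_a$. To see this, expand it in products of distinct energies. The coefficients of the products without $k_a$ vanish on $\vec k_a^{\,2}=0$, so they are divisible by $\vec k_a^{\,2}=k_a^2$. By Fact~B, the MLT then holds for each component separately, with independent energies:
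\begin{equation}\label{comp}
\big(k_T\,\partial_{k_a}\mathcal N_\alpha-p\,\mathcal N_\alpha\big)\big|_{k_a=0}=0\,.
\end{equation}

Suppose that $p\geq1$ and that $k_T$ does not divide $\mathcal N$. Equation~\eqref{comp} shows that $\mathcal N_\alpha$ vanishes when $k_a=k_T=0$. For $n\geq3$, the $k_a$ are pairwise non-proportional linear functions on the hyperplane $k_T=0$. Their product therefore divides each $\mathcal N_\alpha$ there, and
\begin{equation}
\mathcal N=e_n\,C^{(q)}\mod k_T\,,\qquad q=p+3-n\geq0\,,
\end{equation}
where $C^{(q)}$ is a non-zero contact amplitude. There are three cases.
\begin{itemize}
\item $q\geq2$. We subtract $\psi^{\rm c}[C^{(q)}]/(p-1)!$, which lowers the order of the pole.
\item $q=1$. There is no such amplitude.
\item $q=0$. After rescaling, the component of $\Delta$ along $Y=1$ is $e_n/k_T^p+G/k_T^{p-1}$, with $G$ a polynomial and $p=n-3$. The leading pole of the MLT for the last leg gives
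\begin{equation}
k_1\cdots k_{n-1}=(p-1)\,G\qquad\text{on }k_n=k_T=0\,.
\end{equation}
For $p=1$ this is false. For $p>1$ it says that setting $k_n=0$ gives a non-zero multiple of an MLT solution of the same form, with $n$ and $p$ both lowered by one. Repeating this leads to $p=1$, so the case cannot occur.
\end{itemize}

After finitely many subtractions we are left with an invariant polynomial of degree three. Its components along $Y_\alpha$ of degree two are linear in the energies, so they vanish by the MLT. Components along $Y_\alpha$ of degree one or three are excluded by invariance. The component along $Y=1$ is a symmetric cubic with no term linear in any $k_a$, so it is a multiple of $\sum_ak_a^3$. This proves Eq.~\eqref{contact}. The decomposition is unique because $\psi^{\rm c}[C]$ has a pole whenever $C\neq0$.

The same argument establishes the contact counting proposed in Ref.~\cite{BPW} for every $n$. If we also allow a polynomial times $\log k_T$, that polynomial must pass the MLT on its own, so it is a multiple of $\sum_ak_a^3$. Subtracting a multiple of the $\phi^n$ wavefunction coefficient then returns us to the rational case. The logarithm thus adds exactly one solution, which matches the constant amplitude.

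\subsection{Induction on the multiplicity}

Let $\psi$ be a solution of the bootstrap. Suppose that we have found unique $C_3,\dots,C_{n-1}$ and $f_2,\dots,f_{n-2}$ such that $\psi[M]\circ f$ agrees with $\psi$ below $n$ points. For $n=3$ there is nothing to assume. Set $C_n=f_{n-1}=0$ for the moment, and define
\begin{equation}
\Delta=\psi_n-(\psi[M]\circ f)_n\,.
\end{equation}
Both terms obey Rules 1--4. The right-hand side of Eq.~\eqref{cutting} involves only coefficients with fewer than $n$ legs, so $\Delta$ has no discontinuity in any internal channel. By Sections~\ref{sec:nocut} and \ref{sec:contact}, it has the form \eqref{contact}.

Turning on $C_n$ and $f_{n-1}$ leaves the lower-point coefficients unchanged and adds $\psi^{\rm c}[C_n]+f_{n-1}\sum_ak_a^3$ at $n$ points. The two wavefunctions therefore agree at $n$ points if and only if $C_n=C$ and $f_{n-1}=b$. This completes the proof.

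The induction also shows that any solution given up to $n$ points extends to all multiplicities. Higher-point consistency therefore places no further constraint on a bispectrum or trispectrum that obeys the four rules. Finally, the terms of Eq.~\eqref{redef} that involve some $f_j$ with $j\geq2$ have no pole in $k_T$. The total-energy poles of any solution are thus those of $\psi[M]$, and are governed by Eq.~\eqref{limit}.

\section{All tree-level trispectra}\label{sec:tri}

In this section we write out the general solution at four points and then count the free parameters at any multiplicity.

\subsection{Four-point wavefunction coefficients}

A cubic amplitude is a combination of the monomials $e_2^ae_3^b$ in three energies, of degree $q=2a+3b\geq2$. We take these as representatives. For one such monomial, Eq.~\eqref{vertex} gives
\begin{equation}
V_3(z)=z^{q-1}e_2^ae_3^{b+1}+\delta_{b0}\,z^{q-2}\sum_{i<j}(k_ik_j)^{a+1}\,.
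\end{equation}
Let $s=s_{12}$, $E_L=k_{12}+s$ and $E_R=k_{34}+s$. For a general cubic amplitude we expand
\begin{equation}
V_3(z;k_1,k_2,s)=\sum_l\alpha_lz^l\,,\qquad V_3(z;k_3,k_4,s)=\sum_r\beta_rz^r\,,
\end{equation}
and use a bar to denote $s\to-s$. Equations~\eqref{rec} and \eqref{glue} give the exchange contribution
\begin{align}
X_s=\frac1{2s^3}\sum_{l,r}\bigg[\frac{l!\,r!\,\alpha_l\beta_r}{E_L^{l+1}E_R^{r+1}}
&-\sum_{j=0}^r\frac{r!\,(l+r-j)!}{(r-j)!}\,\frac{\bar\alpha_l\beta_r}{E_R^{j+1}k_T^{l+r+1-j}}\nonumber\\
&-\sum_{j=0}^l\frac{l!\,(l+r-j)!}{(l-j)!}\,\frac{\alpha_l\bar\beta_r}{E_L^{j+1}k_T^{l+r+1-j}}\bigg]\,.
\end{align}
Up to the field redefinition \eqref{redef}, the most general solution at four points is
\begin{equation}
\psi_4=X_s+X_t+X_u+\psi^{\rm c}[C_4]\,,
\end{equation}
where $X_t$ and $X_u$ follow by permuting the legs. For parity-even interactions, the trispectrum of $\phi$ is
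\begin{equation}
B_4=-\frac1{8e_4^3}\bigg[\psi_4-\sum_{\rm channels}\frac{\psi_3(k_1,k_2,s)\,\psi_3(k_3,k_4,s)}{s^3}\bigg]\,.
\end{equation}
Parity-odd terms change only the phase of $\Psi$ and drop out of $B_4$ \cite{odd}.

As a check, take the amplitudes of the Lagrangian interaction $\dot\phi^3$,
\begin{equation}
M_3=\lambda k_1k_2k_3\,,\qquad M_4=\sum_{\rm channels}\frac{\lambda^2e_4\,k_{12}k_{34}}{s^2-k_{12}^2}\,.
\end{equation}
Each exchange term in Eq.~\eqref{flat} equals $-\lambda^2e_4s^2/(s^2-k_{12}^2)$, so Eq.~\eqref{subtract} gives $C_4=3\lambda^2e_4$. With $e_4$ as the representative, $\psi^{\rm c}[C_4]=72\lambda^2e_4^2/k_T^5$. Only $l=r=2$ contributes to $X_s$, and we find
\begin{equation}
X_s=\frac{\lambda^2e_4^2\,s}2\,\partial_{k_{12}}^2\partial_{k_{34}}^2\left[\frac1{E_LE_R}-\frac1{k_TE_R}-\frac1{k_TE_L}\right].
\end{equation}
Using $E_L+E_R=k_T+2s$, the total is
\begin{equation}
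\psi_4=-\lambda^2e_4^2\sum_{\rm channels}\partial_{k_{12}}^2\partial_{k_{34}}^2\left[\frac{s^2}{k_TE_LE_R}-\frac1{k_T}\right].
\end{equation}
Up to overall normalisation, this agrees with the bulk result in Eq.~(2.22) of Ref.~\cite{HP}. There the second term comes from a delta function in the propagator, while here it is supplied by the amplitude.

\subsection{Counting amplitudes and wavefunctions}

At $n$ points, the new parameters of a solution are $f_{n-1}$ and the contact amplitudes of degree $q\geq2$. Let $c_n(q)$ be the number of independent contact amplitudes of degree $q$. We compute it with the Molien--Weyl method, which was applied to Lorentz-invariant amplitudes in Ref.~\cite{HLMM}.

By the freeness proved in Appendix~\ref{app}, the graded trace on $\mathcal Y_n$ of a rotation $g$ and an $n\times n$ permutation matrix $\rho$ is
\begin{equation}
\frac{\det(1-tg)\det(1-t^2\rho)}{\det(1-t\,g\otimes\rho)}\,.
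\end{equation}
The polynomials in the energies modulo $k_T$ contribute $(1-t)/\det(1-t\rho)$. Multiplying the two and averaging over both groups gives
\begin{equation}\label{hilbert}
\sum_qc_n(q)\,t^q=\frac{1-t}{n!}\sum_{\rho\in S_n}\int_{SO(3)}\!dg\,\det(1-tg)\prod_{\text{cycles of }\rho}\frac{1+t^\ell}{\det(1-t^\ell g^\ell)}\,,
\end{equation}
where $\ell$ is the length of the cycle and $dg$ is the normalised Haar measure. Averaging over $O(3)$ instead selects the parity-even amplitudes. Unlike the higher-point series of Ref.~\cite{BPW}, Eq.~\eqref{hilbert} accounts for all Gram identities.

At four points we can evaluate the series directly. The rotational scalars in $\mathcal Y_4$ are the polynomials in $s_{12}^2,s_{13}^2,s_{14}^2$ modulo their sum, multiplied by $1$ or by $\vec k_1\cdot(\vec k_2\times\vec k_3)$. The triple product transforms in the sign representation of $S_4$. The polynomials contain only the trivial, sign and two-dimensional representations. Their multiplicities are generated by $1$, $t^6$ and $t^2+t^4$ respectively, divided by $(1-t^4)(1-t^6)$. For the polynomials in the energies, the same three numerators are divided by $(1-t^2)(1-t^3)(1-t^4)$. Pairing the representations gives
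\begin{equation}
\sum_qc_4(q)\,t^q=\frac{(1+t^4+2t^6+t^8+t^{12})+(t^7+4t^9+t^{11})}{(1-t^2)(1-t^3)(1-t^4)^2(1-t^6)}\,.
\end{equation}
The first bracket reproduces the parity-even series of Ref.~\cite{BPW}. The second counts the parity-odd amplitudes, which start at seven derivatives.

\section{Conclusions}\label{sec:conc}

We have shown that the boostless bootstrap for a massless scalar is equivalent, at tree level, to local bulk field theory with no potential. The exchange reconstruction formula in Eqs.~\eqref{rec} and \eqref{glue} builds a solution from any such flat-space S-matrix, and every solution is obtained exactly once after including a field redefinition. The many subleading poles of the de Sitter wavefunction therefore carry no parameters beyond those already present in flat space.

Our assumptions leave several questions open:
\begin{itemize}
\item A potential produces logarithms in contact diagrams and more complicated functions in exchange diagrams. Including it would require a replacement for Rule 1.
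\item We have not treated several fields or spin. With several scalars, two-derivative sigma-model interactions give negative powers of $z$ in Eq.~\eqref{vertex}. With gravity, the constraints also give interactions that are not manifestly local.
\item Any rational, manifestly local solution that is de Sitter invariant, or that obeys the soft theorems of the EFT of inflation, appears in our classification. It would be useful to characterise these solutions directly in terms of the $C_n$.
\end{itemize}

\appendix

\section{Two algebraic facts}\label{app}

In this appendix we prove the two facts used in the main text. Let $S$ be the ring of polynomials in $n\geq3$ complex three-vectors that sum to zero. It is a polynomial ring in $3n-3$ variables.

\paragraph{Fact A.} Call the shift $\vec k_a\to\vec k_a+\vec x$, $\vec k_b\to\vec k_b-\vec x$ a \textit{transfer} between $a$ and $b$. If a polynomial is unchanged by this transfer for all $\vec x$, then so is each of its factors, since this just says that it is independent of three linear coordinates.

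We first show that no irreducible factor $g$ of $N_P$ is unchanged by the transfers between two legs in different blocks $I,J$ of $P$. Suppose that it were. Since $P$ has at least three blocks, the condition $\vec k_I+\vec k_J=0$ has codimension three. We can therefore choose a point with $g=0$ and $\vec k_I+\vec k_J\neq0$. Then $N_P$ vanishes on all transfers of this point, so one of the expressions
\begin{equation}
\pm\sqrt{(\vec k_I+\vec x)^2}\pm\sqrt{(\vec k_J-\vec x)^2}+\text{constant}
\end{equation}
vanishes identically in $\vec x$. But the two radicands are irreducible, and they are not proportional because they define cones with different vertices. Their square roots and $1$ are linearly independent, which is a contradiction.

If $P\neq P'$, some pair of legs lies in one block of one partition, say $P'$, and in different blocks of the other. Transfers between these legs preserve every factor of $N_{P'}$ and no factor of $N_P$, so the two are coprime. For $\vec k_K^{\,2}$, take three legs from three different blocks of $P$. Two of them lie on the same side of the channel $K$. Transfers between those two preserve $\vec k_K^{\,2}$, so it does not divide $N_P$.

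\paragraph{Fact B.} We use the following standard result \cite{Eisenbud}. Suppose that $n$ homogeneous elements of positive degree in a polynomial ring have a common zero set of codimension $n$. Then they form a regular sequence and are algebraically independent, and the ring is a free module over the subring that they generate. Any homogeneous basis of a complement of their ideal is a basis of this module.

We apply this to $\vec k_1^{\,2},\dots,\vec k_n^{\,2}\in S$. We must show that the set of $n$ null vectors summing to zero has dimension at most $2n-3$. Consider first the configurations in which exactly $m$ vectors are non-zero and two of them are not parallel. The tangent plane to the null cone at $\vec k\neq0$ is $\vec k^\perp$, and two different planes span $\mathbb C^3$. Momentum conservation therefore imposes three independent conditions, and the dimension is $2m-3\leq2n-3$. In the remaining configurations all the vectors are parallel. These are described by one null direction and $n-1$ coefficients, so they have dimension $n\leq2n-3$.

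Thus $S$ is free over $\mathbb C[\vec k_1^{\,2},\dots,\vec k_n^{\,2}]$ with basis $Y_\alpha$. Adjoining the energies, with $k_a^2=\vec k_a^{\,2}$, gives a free $S$-module whose basis consists of the products of distinct $k_a$. Combining the two bases, the elements $Y_\alpha\,k_1^{j_1}\cdots k_n^{j_n}$ with $j_a\geq0$ form a linear basis of the on-shell polynomials. This is Eq.~\eqref{normal}.

\end{document}
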